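\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}

\begin{document}
\title[Classification of Moishezon twistor spaces on $4\CP^2$]
{A short proof of the classification of Moishezon twistor spaces on $4\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Honda's classification of Moishezon twistor spaces on $4\CP^2$ by their anticanonical maps. In the double solid case we also obtain the equation of the branch divisor. The classification is read off from the degrees of the fundamental line bundle on a cycle of rational curves, without listing the cycles. The equation is the discriminant of a quadratic relation satisfied by one explicit section of $K^{-2}$. The twistor space is never blown up.
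\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The twistor space of a compact self-dual $4$-manifold is a compact complex threefold, and it is seldom close to being algebraic. Hitchin \cite{Hi81} proved that only two of these threefolds are K\"ahler. Campana \cite{Ca91} proved that the base of a Moishezon twistor space is homeomorphic to $S^4$ or to a connected sum $n\CP^2$. For $n\le3$ the Moishezon twistor spaces were described by Poon \cite{Po86,Po92} and Kreussler--Kurke \cite{KK92} through the linear system of $F=K^{-1/2}$. On $4\CP^2$ this system is usually only a pencil. Honda \cite{Ho14} used $|2F|$ instead and obtained the following classification.

\begin{theorem}\label{thm:class}
The anticanonical map $\Phi$ of a Moishezon twistor space $Z$ on $4\CP^2$ has exactly one of the following properties.
\begin{enumerate}
\item[(a)] It is birational onto its image.
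\item[(b)] It has degree two onto the scroll $Y=\{z_0^2=z_1z_2\}\subset\CP^4$ of planes over a conic, and its branch divisor is cut out on $Y$ by a quartic hypersurface.
\item[(c)] Its image is a surface, and its general fiber is a smooth rational curve.
\end{enumerate}
\end{theorem}

In case (b), $Z$ is said to be of \emph{double solid type}. The second main result of \cite{Ho14} is that the quartic then has the form $h_1h_2h_3h_4=Q^2$, with linear forms $h_j$ and a quadratic form $Q$, and that the $h_j$ specialize in four ways. This is Theorem \ref{thm:eq} below. We reprove both results.

When $|F|$ is a pencil, its base curve is a cycle $C$ of rational curves. The proof in \cite{Ho14} goes through the possible cycles one at a time. For each of the four double solid cycles it then resolves the base locus of $|2F|$, finds five double curves on the branch divisor, and constructs a quadric through them. Honda later obtained quartics of the same shape on $n\CP^2$ \cite{Ho15,Ho23}. The most general treatment \cite{Ho23} also works on a blowup of $Z$, where it studies a fibration by del Pezzo surfaces of degree two, double conics and real bitangents.

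In Section \ref{s:class} we replace the list of cycles by one observation. Neither $F$ nor $F^{-1}$ has a section on $C$, so the non-zero degrees of $F$ on the components are alternately $1$ and $-1$. We contract the $r$ components of degree $1$ in a smooth member of the pencil. The result is a weak del Pezzo surface of degree $r$ or a conic bundle, and this gives the three cases.

In Section \ref{s:ds} we write down a section $X$ of $4F$, as a product of sections of degree one and two, such that $X\ol X=h_1h_2h_3h_4$. We then check along $C$ that $X+\ol X$ is a quadratic form $2Q$ in the anticanonical sections. Thus
\[
X^2-2QX+h_1h_2h_3h_4=0,
\]
and the branch divisor is the discriminant of this equation. The argument is the same for all four types.

Several ingredients come from earlier work. The cycle and the divisors of degree one are due to Pedersen--Poon and Kreussler \cite{PP94,Kr98}. Restricting $|2F|$ to members of the pencil is the starting point of \cite{Ho14}. The sections $x_j$ of Lemma \ref{lem:x}, the use of Hitchin's vanishing theorem to find them, and the idea of multiplying divisors of degree one also appear there. Del Pezzo surfaces of degree two are central in \cite{Ho23}. For a single plane quartic, the expression $Q^2-h_1h_2h_3h_4$ is the classical one attached to four syzygetic bitangents \cite[Chapter 6]{Do12}. What we add is the uniform treatment of the cycle and the relation for $X$. No result of \cite{Ho14} is used, and we do not revisit its computation of moduli.

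\medskip\noindent
{\bf Notations.}
Line bundles are written additively, so $-K_Z=2F$. The degree of a line bundle on $Z$ is its degree on a twistor line; thus $\deg F=2$. A bar denotes the image under the real structure. For a section $s$, the conjugate $\ol s$ is any section with the conjugate divisor. The branch divisor of a rational map of degree two is that of the normalization of the target in the function field of the source.

\section{The three types of anticanonical map}\label{s:class}

\subsection{Known results}\label{ss:known}
Let $Z$ be a Moishezon twistor space on $4\CP^2$. We use the following facts. The first three are collected in \cite[Sections 2 and 3]{Kr98}.

\begin{enumerate}
\item[(K1)] We have $H^1(\mathcal O_Z)=0$, $F^3=0$ and $\chi(F)=2$. The line bundles of degree zero form the lattice $H^2(4\CP^2,\ZZ)=\ZZ^4$, with its standard form $(\ ,\ )$. They satisfy
\[
\ol\alpha=-\alpha,\qquad F\cdot\alpha\cdot\beta=-2(\alpha,\beta),\qquad\chi(\alpha)=1-(\alpha,\alpha).
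\]
\item[(K2)] The bundle $F$ is big \cite{Po88}. If $\deg L\ge-2$, then $H^2(L)=H^3(L)=0$ \cite{Hi80,Po88}. A non-trivial line bundle of degree zero has no sections.
\item[(K3)] The system $|F|$ has a smooth real member. Such a member $S$ has a real birational morphism $\epsilon:S\to\CP^1\times\CP^1$ composed of eight blowups. The target has no real points, and its real $(1,0)$-curves pull back to twistor lines \cite{PP94}.
\item[(K4)] If $h^0(F)\ge3$, then $Z$ is a LeBrun space or a Campana--Kreussler space (\cite{Kr98}; see also \cite[Section 3]{HK17}). The system $|F|$ maps these onto a smooth quadric surface and onto $\CP^2$ respectively, with smooth rational curves as general fibers. In both cases $H^0(2F)$ is spanned by products of sections of $F$. See \cite{LB91}, \cite[Proposition 2.2, Corollary 2.3]{Ho10} and \cite[Proposition 1.3, Lemma 1.8]{CK98}.
\end{enumerate}

In the situation of (K4), $\Phi$ is the map of $|F|$ followed by a Veronese embedding, so (c) holds. By (K1) and (K2) we have $h^0(F)=2+h^1(F)$. Hence \emph{from now on we assume that $h^0(F)=2$ and $H^1(F)=0$.}

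\subsection{The base curve of the pencil}
Let $C$ be the base scheme of $|F|$. On a smooth member $S$ it is cut out by any other member, and it is an anticanonical curve. The first lemma is essentially \cite[Proposition 3.6]{Kr98}; we include the usual proof.

\begin{lemma}\label{lem:cycle}
The curve $C$ is a cycle $C_1+\dots+C_{2k}$ of smooth rational curves, with $2\le k\le6$ and $\ol C_i=C_{i+k}$, the indices being taken modulo $2k$. The degrees $d_i=F\cdot C_i$ have sum zero and are not all zero.
\end{lemma}

\begin{proof}
Let $S$ be real and smooth. Since $H^1(\mathcal O_Z)=0$, we have $|-K_S|=\{C\}$. Twistor lines in $S$ move, so the real $(2,2)$-curve $\epsilon_*C$ contains no real $(1,0)$-curve. As there are no real points, a real component of $\epsilon_*C$ has even intersection number with the $(1,0)$-curves.

This leaves two possibilities. If $\epsilon_*C$ is irreducible, it is smooth, since a singular point would be unique and hence real. Otherwise it is $\Gamma+\ol\Gamma$, where $\Gamma$ is a possibly reducible $(1,1)$-curve meeting $\ol\Gamma$ in two conjugate points. Each blowup is centered on the anticanonical curve. So $C$ is a smooth elliptic curve, or a cycle with at most $4+8$ components. In the latter case no node or component is real, so the real structure is the half-turn.

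Suppose that $F$ has degree zero on every component. Then $h^0(C,mF)\le1$ for all $m$. Restricting from $Z$ to $S$ and from $S$ to $C$ gives $h^0(Z,mF)=O(m^2)$, contrary to (K2). Since $F\cdot C=F^3=0$ and $d_{i+k}=d_i$, this also excludes the elliptic curve and the case $k=1$.
\end{proof}

\begin{lemma}\label{lem:lift}
Suppose that $\deg L\ge0$ and $H^1(Z,L)=0$. For each smooth $S\in|F|$, the restrictions
\[
H^0(Z,F+L)\longrightarrow H^0(S,F+L)\longrightarrow H^0(C,F+L)
\]
are surjective.
\end{lemma}

\begin{proof}
The cokernels embed in $H^1(Z,L)$ and $H^1(S,L)$. The latter group lies between $H^1(Z,L)=0$ and $H^2(Z,L-F)=0$.
\end{proof}

We shall twice use the following elementary fact.
\begin{enumerate}
\item[$(*)$] If a line bundle on $C$ has degrees $(1,0,\dots,0,1)$ on a proper subchain, then it has a section which vanishes on exactly the components outside this chain.
\end{enumerate}
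Indeed, twisting down by the two outer nodes makes the bundle trivial on the chain.

\begin{lemma}\label{lem:alt}
The non-zero $d_i$ are alternately $1$ and $-1$ around the cycle. Let $E_1,\dots,E_r$ be the components with $d_i=1$, in cyclic order. Then $r$ is even and positive, and
\[
H^0(2F)=S^2H^0(F)\oplus\CC y_1\oplus\dots\oplus\CC y_r,
\]
where $y_i$ vanishes on every component of $C$ except $E_i$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:lift} with $L=0$ gives $H^0(C,F)=0$, because $C$ is the base curve. We have $\chi(C,F)=0$, and the dualizing sheaf of $C$ is trivial, so $H^0(C,-F)=0$ as well.

A component of degree at least two would carry a section vanishing at both of its nodes, and this would extend by zero. Hence $|d_i|\le1$. Applying $(*)$ to $F$ and to $-F$ shows that the signs alternate. The number $r$ is positive by Lemma \ref{lem:cycle}, and it is even because $d_{i+k}=d_i$.

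A section of $2F$ on $C$ vanishes on the negative components, and then along the adjoining chains of degree zero. So it is supported on the $E_i$. On each $E_i$ it is an arbitrary section of $\mathcal O(2)$ vanishing at the two nodes. These sections lift to $Z$ by Lemma \ref{lem:lift} with $L=F$.

Finally, let $u,v$ be a basis of $H^0(F)$ with $S=\{u=0\}$ smooth. A section of $2F$ vanishing on $C$ restricts on $S$ to an element of $vH^0(S,F)=\CC v^2$. It therefore lies in $\CC v^2+uH^0(F)=S^2H^0(F)$.
\end{proof}

For a real basis $u,v$ of $H^0(F)$, put $(z_0,z_1,z_2)=(uv,u^2,v^2)$. Together with the $y_i$, these are coordinates on the target $\CP^{r+2}$ of $\Phi$. Projection to the $z$-plane turns $\Phi$ into the map of the pencil, with values in the conic $\Lambda=\{z_0^2=z_1z_2\}$. Hence the general fibers of $\Phi$ are those of $\Phi|_S$ for general $S\in|F|$.

\subsection{Contracting the positive components}
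Let $S$ be any smooth member of $|F|$. It is rational, being a deformation of a real one. We have $K_S^2=0$ and $C_i^2=d_i-2$ on $S$, so the $E_i$ are disjoint $(-1)$-curves. Let $\nu:S\to S'$ contract them. Then $K_{S'}^2=r$, and $C'=\nu(C)$ is an anticanonical cycle. Put
\[
N=C-\sum E_i,\qquad M=\nu^*(-K_{S'})=2F|_S-N,
\]
and let $n$ be an equation of $N$ on $S$. All sections of $2F$ vanish on $N$. By Lemma \ref{lem:lift}, division by $n$ is therefore a surjection
\[
H^0(Z,2F)\longrightarrow H^0(S,M)=H^0(S',-K_{S'}),
\]
and the target has dimension $r+1$. Thus \emph{$\Phi|_S$ is $\nu$ followed by the anticanonical map of $S'$.} If $v$ defines another member of the pencil, then $v^2/n$ is an equation of $C'$.

We have $M\cdot E_j=0$, and for a component $C_i$ of $N$,
\begin{equation}\label{eq:M}
M\cdot C_i=d_i+\#\{j: E_j\text{ meets }C_i\}\ \ge-1 .
\end{equation}
The bundle $M$ is nef if and only if these numbers are non-negative. This condition does not depend on $S$.

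\begin{proposition}\label{prop:three}
\begin{enumerate}
\item[(i)] If $M$ is nef and $r\ge4$, then $\Phi$ is birational onto its image.
\item[(ii)] If $M$ is nef and $r=2$, then $\Phi$ has degree two onto $Y$. Each smooth member of $|F|$ covers a plane of $Y$, with a reduced quartic as branch curve.
\item[(iii)] If $M$ is not nef, then $r=2$, the image of $\Phi$ is a surface, and the general fiber is a smooth rational curve.
\end{enumerate}
\end{proposition}

\begin{proof}
If $M$ is nef, then $S'$ is a weak del Pezzo surface of degree $r$. The anticanonical map of such a surface is birational when $r\ge3$. When $r=2$ it is a morphism of degree two onto a plane, branched along a reduced quartic \cite[Theorem 8.3.2]{Do12}. This gives (i) and (ii).

Otherwise, by \eqref{eq:M}, $C'$ has a pair of opposite components $D,\ol D$ on which $-K_{S'}$ has degree $-1$. The rest of $C'$ consists of two disjoint chains $G,\ol G$, which are non-empty since $r>0$. By symmetry and adjunction,
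\[
-K_{S'}\cdot G=-K_{S'}\cdot\ol G=G^2+2=\ol G^2+2 .
\]
Consequently
\[
r=-K_{S'}\cdot C'=2+2G^2=2+(G-\ol G)^2 .
\]
Now $G-\ol G$ is orthogonal to $K_{S'}$, and $K_{S'}^2=r\ge2$. The Hodge index theorem gives $r=2$ and $G\sim\ol G$.

The disjoint chains $G,\ol G$ thus span a free pencil. Its general member is a smooth rational curve missing the points $\nu(E_i)$. Since $h^0(-K_{S'})=3\le h^0(2G)$, we have $|-K_{S'}|=D+\ol D+|2G|$, and this system is composed with the pencil.
\end{proof}

This proves Theorem \ref{thm:class}, except for the assertion about the branch divisor in (b). That assertion is part of Theorem \ref{thm:eq}.

\subsection{Quadratic relations}
The next lemma turns vanishing along $C$ into equations.

\begin{lemma}\label{lem:div}
Let $T\in H^0(Z,4F)$. Suppose that on every smooth member of $|F|$, $T$ is divisible by $n^2$ and $T/n^2$ vanishes on $C$. Then $T\in S^2H^0(F)\cdot H^0(2F)$.
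\end{lemma}

\begin{proof}
Let $S=\{u=0\}$ and $S_1=\{v=0\}$ be distinct smooth members. On $S$, the quotient $T/n^2$ is a section of $-2K_{S'}$ vanishing on $C'$, so it is divisible by $v^2/n$. Hence $v^2$ divides $T|_S$. Likewise $u^2$ divides $T|_{S_1}$.

By Lemma \ref{lem:lift} we can write $T=v^2g+uT_1$ with $g\in H^0(2F)$ and $T_1\in H^0(3F)$. Restricting to $S_1$ shows that $T_1$ vanishes on $C$, so $v$ divides $T_1|_S$. Lifting once more, we get $T_1=vg'+ug''$ with $g',g''\in H^0(2F)$.
\end{proof}

The lemma also recovers the description in \cite[Section 3.1]{Ho14} of the images in the other two cases. This is not needed for the main theorems.

\begin{proposition}
In case {\rm(i)} of Proposition \ref{prop:three}, $r$ is $4$ or $6$, and the ideal of $\Phi(Z)\subset\CP^{r+2}$ is generated by $3$ or $10$ quadrics respectively. In case {\rm(iii)}, $\Phi(Z)\subset\CP^4$ has equations $z_0^2=z_1z_2$ and $z_3z_4=q(z_0,z_1,z_2)$ in suitable coordinates, with $q$ a real quadratic form.
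\end{proposition}

\begin{proof}
In case (i) we have $2r\le2k\le12$. By \eqref{eq:M}, the degrees of $M$ between $E_i$ and $E_{i+1}$ add up to $1$. So the sections $y_i/n$ map $C$ onto the polygon of lines joining consecutive coordinate points of $\CP^{r-1}$. Lemma \ref{lem:div} then applies to each of the $r(r-3)/2$ products $y_iy_j$ with $i,j$ distinct and non-adjacent.

Modulo the resulting quadrics, every form is a combination of monomials $y_i^ay_{i+1}^b$ with coefficients in $\CC[z_0,z_1,z_2]$. Suppose that such a combination vanishes on $Z$. Restrict it to a smooth member, cancel the common power of $v^2/n$, and restrict to $C$. Monomials of the same degree are independent on the polygon, so the coefficients of highest $y$-degree vanish on $\Lambda$. By induction all the coefficients are divisible by $z_0^2-z_1z_2$.

In case (iii), take $y_2=\ol y_1$. Each of $G,\ol G$ contains one point $\nu(E_i)$, and this point is not on $D\cup\ol D$. So one of $y_1/n$, $y_2/n$ vanishes on $G$, the other vanishes on $\ol G$, and both vanish on $D+\ol D$. Lemma \ref{lem:div} applies to $y_1y_2$. Adding suitable conjugate elements of $S^2H^0(F)$ to $y_1,y_2$ puts the relation in the form $z_3z_4=q$. Since $q\ne0$ on $\Lambda$, the two equations define an irreducible surface.
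\end{proof}

\section{The branch divisor in the double solid case}\label{s:ds}

Assume now that $r=2$ and that $M$ is nef. By \eqref{eq:M}, each negative component of $C$ meets a positive one. We may therefore number the cycle so that
\[
(d_1,\dots,d_k)=(-1,0,\dots,0,1).
\]
Put $B=C_1+\dots+C_{k-1}$ and $A=C_{k-1}$. Then $N=B+\ol B$. The bundle $M$ has degree $1$ on $A$ and $\ol A$, and degree $0$ on the other components of $C$.

We write $y,\ol y$ for the sections of Lemma \ref{lem:alt} belonging to $C_k,\ol C_k$. All planes of $Y$ contain the line $l=\{z_0=z_1=z_2=0\}$, on which $y,\ol y$ are coordinates.

\subsection{Four reducible anticanonical divisors}
We need one more known fact (\cite[Proposition 3.7 and its proof]{Kr98}; see also \cite[Section 3]{HK17}).
\begin{enumerate}
\item[(K5)] There are smooth divisors $\Sigma_i$ of degree one, $i\in\ZZ/2k$, with $\ol\Sigma_i=\Sigma_{i+k}$ and $\Sigma_i+\ol\Sigma_i\in|F|$. Every other member of $|F|$ meets $\Sigma_i$ in the reduced chain $C_{i+1}+\dots+C_{i+k}$.
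\end{enumerate}
Let $s_i$ be an equation of $\Sigma_i$, and put $u_i=s_i\ol s_i$. Then $u_0,\dots,u_{k-1}$ define distinct real members of the pencil.

\begin{lemma}\label{lem:x}
We have $k\le5$. The degree zero bundles have an orthonormal basis $\alpha_1,\dots,\alpha_4$ such that
\[
\Sigma_0-\ol\Sigma_0=\alpha_1+\dots+\alpha_4,\qquad \alpha_j=\Sigma_j-\ol\Sigma_0\quad(1\le j<k).
\]
For $k\le j\le4$, the bundle $F+\alpha_j$ has a section $x_j$ which vanishes on $B$ and on no other component of $C$.
\end{lemma}

\begin{proof}
Put $\omega=\Sigma_0-\ol\Sigma_0$, define $\alpha_1,\dots,\alpha_{k-1}$ as stated, and let $G_i=C_{i+1}+\dots+C_k$. On a smooth member, $\omega$ restricts to $G_0-\ol G_0$ and $\alpha_i$ restricts to $G_i-\ol G_i$. By (K1), every $\beta$ of degree zero therefore satisfies
\begin{equation}\label{eq:pair}
(\omega,\beta)=-\beta\cdot G_0,\qquad(\alpha_i,\beta)=-\beta\cdot G_i\quad(1\le i<k).
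\end{equation}
For $1\le i,j<k$, the self-intersection numbers $C_m^2=d_m-2$ give
\begin{gather*}
G_i\cdot G_j=-\delta_{ij},\qquad G_i\cdot\ol G_j=0,\qquad G_0\cdot G_j=0,\\
\ol G_0\cdot G_j=1,\qquad G_0^2=-2,\qquad G_0\cdot\ol G_0=2 .
\end{gather*}
Hence $(\alpha_i,\alpha_j)=\delta_{ij}$, $(\omega,\alpha_j)=1$ and $(\omega,\omega)=4$. The vector $\omega-\alpha_1-\dots-\alpha_{k-1}$ is thus orthogonal to these $\alpha_j$ and has square $5-k$. So $k\le5$. A vector in $\ZZ^4$ of square at most $3$ is a sum of orthonormal vectors, and we call these $\alpha_k,\dots,\alpha_4$.

Let $j\ge k$. By \eqref{eq:pair}, $\alpha_j$ has degrees $(-1,0,\dots,0)$ on $C_1,\dots,C_k$. It has the opposite degrees on the conjugate curves. So $F+\alpha_j$ has degrees $(1,0,\dots,0,1)$ on the chain $C_k+\ol B+\ol C_k$, and $(*)$ gives the required section on $C$. By (K1) and (K2), $\chi(\alpha_j)=0$ and $H^0(\alpha_j)=H^2(\alpha_j)=H^3(\alpha_j)=0$. Hence $H^1(\alpha_j)=0$, and the section lifts to $Z$ by Lemma \ref{lem:lift}.
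\end{proof}

For $1\le j<k$, put $x_j=s_0s_j$, which is again a section of $F+\alpha_j$. We obtain four anticanonical sections $h_j=x_j\ol x_j$, that is, four linear forms on $\CP^4$. If $j<k$, then $h_j=u_0u_j$. If $j\ge k$, then $h_j$ does not vanish on $C_k$. In that case $h_j\notin S^2H^0(F)$, so $h_j$ does not vanish identically on $l$.

Now define
\begin{equation}\label{eq:X}
X=x_1x_2x_3x_4\,\frac{\ol s_0}{s_0}
=\ol s_0\,s_0^{\,k-2}\,s_1\cdots s_{k-1}\,x_k\cdots x_4 .
\end{equation}
By Lemma \ref{lem:x} this is a holomorphic section of $4F$. The product $X\ol X$ is a non-zero constant multiple of $h_1h_2h_3h_4$.

\subsection{The sum of $X$ and its conjugate}

\begin{proposition}\label{prop:trace}
After multiplying $X$ and $\ol X$ by non-zero constants, we have
\[
X+\ol X-y\ol y\in S^2H^0(F)\cdot H^0(2F).
\]
Moreover, on each smooth member of $|F|$, the functions $X/y\ol y$ and $\ol X/y\ol y$ are equal to $1$ and $0$ along $\ol A$, and to $0$ and $1$ along $A$.
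\end{proposition}

\begin{proof}
Let $S$ be a smooth member, and let $1\le m<k$. Counting factors in \eqref{eq:X}, we see that $X|_S$ vanishes along $C_m$ to order at least
\[
(k-2)+(m-1)+(5-k)=m+2,
\]
and along $\ol C_m$ to order exactly $1+(k-m)$. So $X/n^2$ is a section of $2M$ which vanishes on $A$ but not identically on $\ol A$.

The curves $A$ and $\ol A$ are joined in $C$ by two chains, one containing $C_k$ and the other containing $\ol C_k$. The bundle $M$ has degree zero on all components of these chains. Hence $X/n^2$ vanishes on both chains. As $2M\cdot\ol A=2$, its divisor on $\ol A$ consists of the two nodes. Similarly, each of $y/n$ and $\ol y/n$ vanishes on one chain and nowhere on the other. So $y\ol y/n^2$ has the same divisor on $\ol A$ and does not vanish identically on $A$. It follows that $X/y\ol y$ is zero along $A$ and is a non-zero constant $c(S)$ along $\ol A$.

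We show that $c(S)$ does not depend on $S$. Let $v$ define a smooth member. Its divisor on $\Sigma_{k-1}$ is $C_k+\ol B$, on which $\ol y$ vanishes. So $\ol y/v$ is a section of $F$ on $\Sigma_{k-1}$. This section vanishes on $\ol B$, where $F$ has degrees $(-1,0,\dots,0)$. Thus $\ol y|_{\Sigma_{k-1}}$ vanishes doubly along $\ol A$. The same holds for $y|_{\ol\Sigma_0}$, since the divisor of $v$ on $\ol\Sigma_0$ is $\ol B+\ol C_k$.

Choose a point $p\in\ol A$ which is not a node of $C$, and a small two-dimensional disc transverse to $\ol A$ at $p$. The sections $u_{k-1},u_0$ generate the ideal of $C$. So in local trivializations, $\xi=s_{k-1}$ and $\eta=\ol s_0$ are coordinates on the disc. By the previous paragraph and \eqref{eq:X}, there are constants $c_1,c_2,c_3$ with
\[
\ol y=c_1\xi+O(2),\qquad y=c_2\eta+O(2),\qquad X=c_3\,\xi\eta+O(3),
\]
where $O(m)$ denotes terms of order at least $m$. Here $c_1c_2\ne0$, because $y\ol y/n^2$ does not vanish at $p$. Every smooth member meets the disc in a curve tangent to neither axis. Hence $c(S)=c_3/(c_1c_2)$ for all $S$.

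Rescale $X$ so that this constant is $1$, and treat $\ol X$ along $A$ in the same way. Put $T=X+\ol X-y\ol y$. On each smooth member, $T/n^2$ vanishes on $A$ and $\ol A$, and therefore on the two chains joining them. Lemma \ref{lem:div} completes the proof.
\end{proof}

\subsection{Equation of the branch divisor}
As in \cite{Ho14}, we say that $Z$ is of type I, II, III or IV when $k=2,3,4$ or $5$.

\begin{theorem}\label{thm:eq}
Let $Z$ be a Moishezon twistor space on $4\CP^2$ of double solid type. For suitable real coordinates $z_0,z_1,z_2$ with $Y=\{z_0^2=z_1z_2\}$, the branch divisor of $\Phi$ is cut out on $Y$ by
\begin{align*}
z_0\,h_2h_3h_4&=Q^2&&\text{in type I},\\
z_0(z_0-z_1)\,h_3h_4&=Q^2&&\text{in type II},\\
z_0(z_0-z_1)(z_0-a_1z_1)\,h_4&=Q^2&&\text{in type III},\\
z_0(z_0-z_1)(z_0-a_1z_1)(z_0-a_2z_1)&=Q^2&&\text{in type IV}.
\end{align*}
Here $Q$ is a quadratic form, the displayed $h_j$ are linear forms not vanishing identically on $l$, and $a_1,a_2$ are distinct real numbers other than $0$ and $1$. In types II, III and IV, the conic $\{z_0=z_1=Q=0\}$ is reducible.
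\end{theorem}

\begin{proof}
Take $(z_0,z_1,z_2)=(u_0u_1,u_0^2,u_1^2)$. The members $u_0,\dots,u_{k-1}$ are real and distinct. After scaling, $u_1,\dots,u_{k-1}$ are therefore the first $k-1$ of
\[
u_1,\qquad u_1-u_0,\qquad u_1-a_1u_0,\qquad u_1-a_2u_0,
\]
with $a_1,a_2$ as stated. So the left-hand side of the relevant equation is $h_1h_2h_3h_4$, up to a constant.

By Proposition \ref{prop:trace}, $(X+\ol X)/2$ is given by a quadratic form $Q$ on $\CP^4$ with $2Q|_l=y\ol y$. Put $W=(X-\ol X)/2$. Then
\[
W^2=\Delta,\qquad\text{where }\ \Delta=Q^2-c\,h_1h_2h_3h_4\ \text{ and }\ c\in\CC^*.
\]
On a smooth member $S$, the morphism given by $|M|$ maps both $A$ and $\ol A$ onto $l$. The function $W/y\ol y$ equals $-1/2$ on $A$ and $1/2$ on $\ol A$. So it does not come from the plane $\Phi(S)$. It therefore generates the function field of $S$ over that of the plane, and the function field of $Z$ over that of $Y$. Hence the branch divisor of $\Phi$ consists of the components of odd multiplicity in $\Delta|_Y$. The same description holds on the plane $\Phi(S)$.

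On that plane the branch curve is a reduced quartic by Proposition \ref{prop:three}, so the quartic $\Delta$ is reduced there. A multiple component of $\Delta|_Y$ could thus only be one of the planes of $Y$. But every such plane contains $l$, and $\Delta|_l=(y\ol y)^2/4\ne0$ because $h_1$ vanishes on $l$. So $\Delta|_Y$ is reduced and equals the branch divisor. Rescaling $Q$ gives the stated equations.

Finally, let $k\ge3$. By \eqref{eq:X}, both $X$ and $\ol X$ vanish on $\Sigma_0$, and so does $Q$. On the plane $z_0=z_1=0$, which contains $\Phi(\Sigma_0)$, we can write
\[
2Q=(y+\lambda z_2)(\ol y+\mu z_2)+\kappa z_2^2
\]
with constants $\lambda,\mu,\kappa$. The section $y+\lambda z_2$ vanishes at the point $C_k\cap\ol C_1$ of $\Sigma_0$, but not identically on $C_k$. Hence it vanishes on a curve in $\Sigma_0$ through this point, other than $C_k$. The point is not on $B$, and the zero set of $z_2=u_1^2$ on $\Sigma_0$ is $B\cup C_k$. So $z_2$ does not vanish identically on this curve. Therefore $\kappa=0$, and the conic is a pair of lines.
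\end{proof}

This also completes the proof of Theorem \ref{thm:class}.

\begin{remark}
In \cite{Ho14}, two of the forms $h_k,\dots,h_4$ in types I and II are named $z_3,z_4$ and used as coordinates. They are defined there as equations of the same hyperplanes as here, and their independence modulo $z_0,z_1,z_2$ is not discussed. We have stated the theorem with linear forms, as Honda does in \cite[Section 1.1]{Ho23}, and we do not claim that the independence always holds. In type III, $h_4$ can always be taken as a coordinate.

The exact condition is as follows. For distinct $i,j\ge k$, the quotients $x_i/x_j$ and $\ol x_j/\ol x_i$ trivialize $\alpha_i-\alpha_j$ on the chains $C-B$ and $C-\ol B$. Their ratio $h_i/h_j$ is constant on $C_k$ and constant on $\ol C_k$. The two constants agree exactly when $\alpha_i-\alpha_j$ is trivial on $C$. By Lemma \ref{lem:alt}, $z_0,z_1,z_2,h_i,h_j$ are therefore coordinates on $\CP^4$ if and only if $\alpha_i-\alpha_j$ is non-trivial on $C$.
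\end{remark}

\begin{thebibliography}{KK92}

\bibitem[Ca91]{Ca91} F.~Campana, \emph{On twistor spaces of the class $\mathcal C$}, J. Differential Geom. 33 (1991), 541--549.

\bibitem[CK98]{CK98} F.~Campana and B.~Kreussler, \emph{A conic bundle description of Moishezon twistor spaces without effective divisors of degree one}, Math. Z. 229 (1998), 137--162.

\bibitem[Do12]{Do12} I.~Dolgachev, \emph{Classical Algebraic Geometry: A Modern View}, Cambridge University Press, 2012.

\bibitem[Hi80]{Hi80} N.~Hitchin, \emph{Linear field equations on self-dual spaces}, Proc. Roy. Soc. London Ser. A 370 (1980), 173--191.

\bibitem[Hi81]{Hi81} N.~Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London Math. Soc. (3) 43 (1981), 133--150.

\bibitem[Ho10]{Ho10} N.~Honda, \emph{On pluri-half-anticanonical system of LeBrun twistor spaces}, Proc. Amer. Math. Soc. 138 (2010); arXiv:0906.3907.

\bibitem[Ho14]{Ho14} N.~Honda, \emph{Moishezon twistor spaces on $4\CP^2$}, J. Algebraic Geom. 23 (2014), 471--538; arXiv:1112.3109.

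\bibitem[Ho15]{Ho15} N.~Honda, \emph{Double solid twistor spaces II: general case}, J. Reine Angew. Math. 698 (2015); arXiv:1109.5425.

\bibitem[Ho23]{Ho23} N.~Honda, \emph{Twistors, quartics, and del Pezzo fibrations}, Mem. Amer. Math. Soc. (2023); arXiv:1810.13030.

\bibitem[HK17]{HK17} N.~Honda and B.~Kreussler, \emph{Algebraic dimension of twistor spaces whose fundamental system is a pencil}, J. London Math. Soc. 95 (2017); arXiv:1510.07232.

\bibitem[Kr98]{Kr98} B.~Kreussler, \emph{On the algebraic dimension of twistor spaces over the connected sum of four complex projective planes}, Geom. Dedicata 71 (1998), 263--285; arXiv:alg-geom/9607007.

\bibitem[KK92]{KK92} B.~Kreussler and H.~Kurke, \emph{Twistor spaces over the connected sum of 3 projective planes}, Compositio Math. 82 (1992), 25--55.

\bibitem[LB91]{LB91} C.~LeBrun, \emph{Explicit self-dual metrics on $\CP^2\#\cdots\#\CP^2$}, J. Differential Geom. 34 (1991), 223--253.

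\bibitem[PP94]{PP94} H.~Pedersen and Y.~S.~Poon, \emph{Self-duality and differentiable structures on the connected sum of complex projective planes}, Proc. Amer. Math. Soc. 121 (1994), 859--864.

\bibitem[Po86]{Po86} Y.~S.~Poon, \emph{Compact self-dual manifolds with positive scalar curvature}, J. Differential Geom. 24 (1986), 97--132.

\bibitem[Po88]{Po88} Y.~S.~Poon, \emph{Algebraic dimension of twistor spaces}, Math. Ann. 282 (1988), 621--627.

\bibitem[Po92]{Po92} Y.~S.~Poon, \emph{On the algebraic structure of twistor spaces}, J. Differential Geom. 36 (1992), 451--491.

\end{thebibliography}
\end{document}
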